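\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\rd}{{\rm d}}

\begin{document}
\title{\bf\large Selection of the slowest disperser among arbitrarily many competitors in the island model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} The slow-dispersal conjecture asserts that in a heterogeneous, time-independent habitat, the slowest of finitely many otherwise identical competitors excludes all the others. First the conjecture is proved for the island model, in which migrants pass through a common pool. There is no restriction on the number of species, the dispersal rates or the resource distribution, and the habitat may be any finite set or a continuum of patches. Mortality during dispersal and several classes of heterogeneous competition coefficients are allowed. Secondly the same conclusion is obtained for diffusion with a lethal boundary and a constant or superharmonic resource. The proof of the first result uses a new Lyapunov functional, built on the sum of the densities divided by their dispersal rates.
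\end{quote}

\section{Introduction}

When resources vary in space but not in time, random movement carries more individuals out of good sites than into them. Hastings \cite{Has} showed that, for this reason, a population at equilibrium can be invaded by a mutant which disperses more slowly. A basic question in the evolution of dispersal is whether this advantage also decides the fate of a whole community far from equilibrium.

We study this question for $k$ species in the island model:
\begin{equation}\label{model}
\begin{cases}
\displaystyle \partial_tu_i=d_i\big(\av{u_i}-u_i\big)+u_i\Big(m(x)-a(x)\sum_{j=1}^ku_j\Big),&x\in\Omega,\ t>0,\ 1\le i\le k,\\
u_i(x,0)=\varphi_i(x)\ge0,&x\in\Omega,\ 1\le i\le k,
\end{cases}
\end{equation}
where $\varphi_i\in C(\Omega)$ and
\[
\av{u}=\sigma\int_\Omega u\,\rd\mu,\qquad 0<\sigma\le1 .
\]
The set of patches $\Omega$ is a compact metric space, and their sizes are described by a Borel probability measure $\mu$ with full support. Individuals of species $i$ leave their patch at rate $d_i$, survive the journey with probability $\sigma$, and settle in a patch drawn from $\mu$. The resource $m$ may change sign, and $a$ is the strength of competition. Dispersal of this kind is classical, see \cite{HM,LCH}. For $\sigma=1$ it includes dispersal on a complete graph and nonlocal dispersal with a constant kernel.

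Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} considered the corresponding system with the Neumann Laplacian and $a\equiv1$. They proved that the slower of two species wins, and conjectured that the slowest wins for every $k$. Analogous questions for nonlocal and patch dispersal were studied in \cite{HMMV,KLS}; see \cite{BL} for the global dynamics of two species with symmetric kernels. The two-species theory relies on an order structure which is absent when $k\ge3$.

For the Laplacian, Qi and Wang \cite{QW1} recently settled the case $k=3$. The results for general $k$ require that the rates be clustered \cite{CL}, that all but at most two of them be large \cite{LL,LX,QW2}, or that the habitat be moderately heterogeneous \cite{LX,YL}. For instance, Yan and Lam \cite{YL} cover all rates when $0<\max m\le\frac74\min m$. For patch models, arbitrarily many species have been treated in a habitat of two patches \cite{TP}. Beyond two patches we know of no result which leaves the number of species, the rates and the resource all unrestricted. We prove such a result for \eqref{model}.

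Throughout we assume
\begin{equation}\label{H}
\begin{gathered}
m,a\in C(\Omega),\quad a>0,\quad 0<d_1<d_i\ \ (2\le i\le k),\\
\text{and either }\sigma<1\text{ or }m/a\text{ is not constant.}
\end{gathered}
\end{equation}
The last condition is needed: if $\sigma=1$ and $m/a$ is a positive constant, there is a continuum of constant equilibria. With the convention $d/0=\infty$, let
\[
\mathcal R(d)=\av{\frac{d}{(d-m)_+}} .
\]
A single species with rate $d_1$ has a positive equilibrium $\theta$ exactly when $\mathcal R(d_1)>1$, and then $\theta$ is unique (Lemma \ref{scalar}).

\begin{theorem}\label{main}
Let $k\ge2$ and assume \eqref{H}. Assume also any one of the following:
\begin{enumerate}[leftmargin=4em]
\item[$\mathbf{(A_1)}$] $\max_\Omega a<4\min_\Omega a$;
\item[$\mathbf{(A_2)}$] $[m(x)-m(y)][a(x)-a(y)]\le0$ for all $x,y\in\Omega$;
\item[$\mathbf{(A_3)}$] $\max_\Omega m\le2d_1$.
\end{enumerate}
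\begin{enumerate}
\item[{\rm(i)}] If $\mathcal R(d_1)\le1$, every solution of \eqref{model} tends to zero uniformly on $\Omega$.
\item[{\rm(ii)}] If $\mathcal R(d_1)>1$, the equilibrium $(\theta,0,\dots,0)$ is exponentially stable in $C(\Omega)^k$, and every solution with $\varphi_1\not\equiv0$ converges to it uniformly on $\Omega$.
\end{enumerate}
\end{theorem}

Condition $\mathbf{(A_2)}$ holds for both usual forms of logistic growth, $m(x)-\sum u_j$ and $r(1-\sum u_j/K(x))$, with arbitrary $m$ and $K$. In particular we obtain the full conjecture for the island model.

\begin{corollary}\label{conj}
Let $\sigma=1$, $a\equiv1$, and let $m\in C(\Omega)$ be nonconstant with $\int_\Omega m\,\rd\mu\ge0$. For every $k$ and all $0<d_1<\dots<d_k$, each nonzero solution of \eqref{model} converges uniformly to the single-species equilibrium of the slowest species initially present.
\end{corollary}

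Our second result concerns diffusion in a bounded domain $D\subset\mathbb R^n$ of class $C^{2+\alpha}$ with a lethal boundary:
\begin{equation}\label{dir}
\begin{cases}
\displaystyle \partial_tu_i=d_i\Delta u_i+u_i\Big(m(x)-\sum_{j=1}^ku_j\Big),&x\in D,\ t>0,\ 1\le i\le k,\\
u_i=0,&x\in\partial D,\ t>0,\ 1\le i\le k.
\end{cases}
\end{equation}
The initial data are continuous, nonnegative and zero on $\partial D$.

\begin{theorem}\label{thdir}
Let $0<d_1<d_i$ for $i\ge2$, and let $m\in C^2(\overline D)$ satisfy $m\ge0$ and $\Delta m\le0$. Suppose that $d_1\Delta\theta+\theta(m-\theta)=0$ has a solution which is positive in $D$ and zero on $\partial D$. Then every solution of \eqref{dir} with $u_1(\cdot,0)\not\equiv0$ converges to $(\theta,0,\dots,0)$ in $C^2(\overline D)^k$.
\end{theorem}

These theorems do not decide the conjecture for the Neumann Laplacian with $k\ge4$. We also do not know whether Theorem \ref{main} holds for every pair $(m,a)$.

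Our Lyapunov functional has three parts. For the slowest species we use the Volterra function \cite{Goh} weighted by the equilibrium $\theta$, as in Ni, Shi and Wang \cite{NSW}. Each faster species enters linearly, with a weight depending on $d_1/d_i$. Powers of a reference profile serve this purpose in \cite{QW1,YL}, whereas our weights are affine in $\theta$. Since the weights differ between species, a cross term of indefinite sign remains. The third part, which is new, removes this term. It is a function of
\[
W=\sum_{i=1}^k\frac{d_1}{d_i}\,u_i ,
\]
and it works because the equation for $W$ involves only $W$ and the total density. As a result, neither $k$ nor the faster rates appear in the dissipation estimate.

Section 2 collects basic facts and treats a single species. Theorem \ref{main} and Corollary \ref{conj} are proved in Section 3, and Theorem \ref{thdir} in Section 4.

\section{Preliminaries}

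Write $Lu=\av u-u$. Then
\begin{equation}\label{sym}
\av{vLu}=\av u\av v-\av{uv}=\av{uLv},\qquad L1=\sigma-1\le0 .
\end{equation}
Problem \eqref{model} is an ordinary differential equation in $C(\Omega)^k$ with a smooth right-hand side. The map $u\mapsto\av u$ preserves order. Hence solutions stay nonnegative, and the comparison principle holds for
\begin{equation}\label{one}
\partial_tv=dLv+v(m-av).
\end{equation}
Each $u_i$ is a lower solution of \eqref{one} with $d=d_i$, and large constants are upper solutions. Thus solutions of \eqref{model} are global, and $u_i$ and $\partial_tu_i$ are bounded on $\Omega\times[0,\infty)$. In particular, for some $C>0$,
\begin{equation}\label{low}
\partial_tu_1\ge d_1\av{u_1}-Cu_1 .
\end{equation}
If $\varphi_1\not\equiv0$, this gives first $\av{u_1}>0$ and then $u_1>0$ on $\Omega\times(0,\infty)$.

We shall use Barbalat's lemma in the following form.

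\begin{lemma}\label{barb}
Let $F\in C^1([1,\infty))$ be bounded below, and let $\psi\ge0$ be Lipschitz on $[1,\infty)$. If $F'\le-\psi$, then $\psi(t)\to0$ as $t\to\infty$.
\end{lemma}

The next lemma gives the threshold for a single species.

\begin{lemma}\label{scalar}
If $\mathcal R(d)>1$, then \eqref{one} has a unique positive equilibrium in $C(\Omega)$. If $\mathcal R(d)\le1$, all nonnegative solutions of \eqref{one} tend to zero uniformly.
\end{lemma}

\begin{proof}
For $s>0$ let $\Theta(x,s)$ be the positive root of $ds=\Theta(d-m+a\Theta)$. It is continuous, and it increases strictly from $(m-d)_+/a$ to $\infty$ as $s$ runs through $(0,\infty)$. Therefore
\[
\frac{\Theta}{s}=\frac d{d-m+a\Theta}
\]
decreases strictly from $d/(d-m)_+$ to $0$. The bounded nonnegative equilibria with positive mean are exactly the functions $\Theta(\cdot,s)$ with $\av{\Theta(\cdot,s)/s}=1$. By monotone convergence this equation has one root if $\mathcal R(d)>1$, and none otherwise.

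Let $\mathcal R(d)\le1$. Then $m\le d$ on $\Omega$, since $\mu$ has full support. The solution starting from a large constant decreases pointwise to a bounded Borel equilibrium $v_\infty\ge0$. By the first part $\av{v_\infty}=0$. Hence $v_\infty(m-d-av_\infty)=0$, and so $v_\infty\equiv0$. Dini's theorem and comparison finish the proof.
\end{proof}

From now until the end of Section 3 we take $d_1=1$. This is achieved by rescaling time and dividing $d_i$, $m$ and $a$ by $d_1$. When $\mathcal R(1)>1$, put
\[
s=\av\theta,\qquad f=\theta-s,\qquad h=m-a\theta .
\]
The equation for $\theta$ becomes
\begin{equation}\label{eq}
L\theta=-f,\qquad h=\frac f\theta=1-\frac s\theta<1 .
\end{equation}
If $f\equiv0$, then $\theta$ is constant, $\sigma=1$ and $m/a=\theta$. So \eqref{H} implies $f\not\equiv0$.

\begin{lemma}\label{inv}
Let $\mathcal R(1)>1$ and $d>1$. There exist $\delta>0$ and a positive $\zeta\in C(\Omega)$ with $dL\zeta+h\zeta\le-\delta\zeta$.
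\end{lemma}

\begin{proof}
Let $\lambda=1/d$. By convexity of $r\mapsto1/r$,
\[
\frac d{d-h}=\frac1{1-\lambda+\lambda s/\theta}\le1-\lambda+\lambda\frac\theta s ,
\]
with strict inequality where $f\ne0$. Hence $\av{d/(d-h)}<(1-\lambda)\sigma+\lambda\le1$. For small $\delta>0$ the function $\zeta=1/(d-h-\delta)$ is therefore positive and satisfies $d\av\zeta\le1$. Then $dL\zeta+h\zeta=d\av\zeta-1-\delta\zeta\le-\delta\zeta$.
\end{proof}

\section{$k$ species island model}

\subsection{The Lyapunov functional}

Let $\mathcal R(1)>1$ and $\varphi_1\not\equiv0$. With $\lambda_i=1/d_i\in(0,1]$, define
\[
U=\sum_{i=1}^ku_i,\qquad W=\sum_{i=1}^k\lambda_iu_i,\qquad Y=U-W,\qquad z=\theta-U .
\]
Then $0\le Y\le U$ and $z\le\theta$, and \eqref{model} reads
\begin{equation}\label{sys}
\partial_tu_i=d_iLu_i+(h+az)u_i .
\end{equation}
For $i\ge2$ introduce the positive weights
\[
w_i=\lambda_i\theta+(1-\lambda_i)s=\theta-(1-\lambda_i)f .
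\]
Let $b$ be a Borel function with $0\le b\le a$, to be chosen later. For $t>0$ set
\begin{align*}
F_1(t)&=\av{\theta\Big(u_1-\theta-\theta\ln\frac{u_1}\theta\Big)}+\sum_{i=2}^k\av{w_iu_i},\\
F_2(t)&=\av{bf\int_\theta^W\frac{\theta-r}{1+ar}\,\rd r},\qquad F=F_1+F_2 .
\end{align*}
These functions are $C^1$. Since $F_1\ge0$ and $F_2$ is bounded, $F$ is bounded below.

\begin{lemma}\label{diss}
For $t>0$,
\begin{equation}\label{Fp}
F'(t)\le-\av P+\frac14\av{b\theta}\av z^2,
\end{equation}
where
\[
P=(a\theta-bf)z^2+(a-b)fzY+\frac{f^2}\theta Y .
\]
\end{lemma}

\begin{proof}
By \eqref{eq}, $Lu_1+hu_1=\av{u_1}-su_1/\theta$. The Cauchy--Schwarz inequality then gives
\[
\av{\Big(\theta-\frac{\theta^2}{u_1}\Big)(Lu_1+hu_1)}=\av\theta^2-\av{u_1}\av{\frac{\theta^2}{u_1}}\le0 .
\]
For $i\ge2$, \eqref{sym} and \eqref{eq} yield $d_iLw_i\le-f$, and therefore
\[
d_iLw_i+hw_i\le-f+\frac f\theta\big[\theta-(1-\lambda_i)f\big]=-(1-\lambda_i)\frac{f^2}\theta .
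\]
Since $Y=\sum_{i\ge2}(1-\lambda_i)u_i$, we also have
\[
\theta(u_1-\theta)+\sum_{i=2}^kw_iu_i=-\theta z-fY .
\]
Differentiating $F_1$ along \eqref{sys}, and using these three relations and the symmetry of $L$, we obtain
\begin{equation}\label{F1}
F_1'(t)\le-\av{a\theta z^2+afzY+\frac{f^2}\theta Y}.
\end{equation}

Next multiply \eqref{sys} by $\lambda_i$ and sum over $i$. As $\lambda_id_i=1$, the dispersal terms add up to $LU=L\theta-Lz=-h\theta-\av z+z$. Writing $p=\theta-W=z+Y$, we find
\[
\partial_tW=LU+(h+az)W=(1+aW)z-\frac f\theta\,p-\av z .
\]
Consequently
\[
F_2'(t)=\av{\frac{bfp}{1+aW}\,\partial_tW}=\av{bfpz}-\av{\frac b{1+aW}\Big(\frac{(fp)^2}\theta+fp\av z\Big)} .
\]
Completing the square gives $(fp)^2/\theta+fp\av z\ge-\theta\av z^2/4$. Since $1+aW\ge1$, it follows that
\begin{equation}\label{F2}
F_2'(t)\le\av{bfz(z+Y)}+\frac14\av{b\theta}\av z^2 .
\end{equation}
Adding \eqref{F1} and \eqref{F2} proves \eqref{Fp}.
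\end{proof}

For $b=a$ the cross term disappears, and
\begin{equation}\label{Pa}
P=saz^2+\frac{f^2}{\theta}Y .
\end{equation}
If moreover $a$ is constant, then $\av{a\theta}=as$ and $\av z^2\le\av{z^2}$, so
\[
F'(t)\le-\frac34\,as\av{(\theta-U)^2}.
\]
This is the estimate needed for Corollary \ref{conj}. Under $\mathbf{(A_2)}$ and $\mathbf{(A_3)}$ we shall take $b<a$ in some patches, which the next lemma permits.

\begin{lemma}\label{point}
Let $0\le b\le a$. At every point where $m\le2$ or $b\ge\min\{a,m/\theta\}$, we have $P\ge sbz^2$.
\end{lemma}

\begin{proof}
If $b=a$, this follows from \eqref{Pa}. Suppose that $m/\theta\le b<a$. Then $h<0$, so $f<0$, and
\[
(a-b)z\le(a-b)\theta\le a\theta-m=|f|/\theta .
\]
Hence the last two terms of $P$ have a nonnegative sum. The claim follows because $a\theta-bf=(a-b)\theta+sb\ge sb$.

Now let $m\le2$. Since $P-sbz^2$ is affine in $b$, it suffices to consider $b=0$. Then $P$ is affine in $Y\in[0,U]$ and nonnegative at $Y=0$, so we may take $Y=U$. Put $v=U/\theta$ and $q=\sqrt{s/\theta}$. By \eqref{eq}, $f=\theta(1-q^2)$ and $a\theta=m-1+q^2$. Therefore
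\begin{align*}
\theta^{-2}P&=a\theta(1-v)(1-q^2v)+(1-q^2)^2v\\
&=a\theta(1-qv)^2+(1-q)^2\big[(1+q)^2-a\theta\big]v\\
&=a\theta(1-qv)^2+(1-q)^2(2+2q-m)v\ge0 .\qedhere
\end{align*}
\end{proof}

\subsection{Global stability of the slowest species}

\begin{theorem}\label{general}
Assume \eqref{H}, $d_1=1$ and $\mathcal R(1)>1$. Suppose that a Borel function $b$ with $\inf_\Omega b>0$ satisfies
\begin{equation}\label{B}
b\le a,\qquad b\ge\min\{a,m/\theta\}\ \text{ on }\{m>2\},\qquad \av{b\theta}\av{1/b}<4s .
\end{equation}
Then the conclusion of Theorem {\rm\ref{main}(ii)} holds.
\end{theorem}

\begin{proof}
We have $\av z^2\le\av{1/b}\av{bz^2}$. Lemmas \ref{diss} and \ref{point} thus give
\[
F'(t)\le-\Big(s-\frac14\av{b\theta}\av{1/b}\Big)\av{bz^2}\le-c\av{z^2}
\]
for some $c>0$. As $z$ and $\partial_tz$ are bounded, Lemma \ref{barb} shows that $\av{z^2}\to0$.

For $i\ge2$ take $\zeta_i$ and $\delta_i$ from Lemma \ref{inv} with $d=d_i$. By \eqref{sym} and \eqref{sys},
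\[
\frac{\rd}{\rd t}\av{\zeta_iu_i}\le-\delta_i\av{\zeta_iu_i}+C\av{z^2}^{1/2}.
\]
Hence $\av{u_i}\to0$ for $i\ge2$, and $\av{u_1}=s-\av z-\sum_{i\ge2}\av{u_i}\to s$.

The equation has no smoothing effect, so we prove uniform convergence directly. By \eqref{low} there is $c_0>0$ such that $u_1\ge c_0$ on $\Omega$ for all large $t$. For such $t$ and $i\ge2$, the ratio $\rho_i=u_i/u_1$ satisfies
\[
\partial_t\rho_i=\frac{d_i\av{u_i}}{u_1}-\Big(d_i-1+\frac{\av{u_1}}{u_1}\Big)\rho_i\le\frac{d_i\av{u_i}}{c_0}-(d_i-1)\rho_i .
\]
So $\rho_i\to0$, and hence $u_i\to0$, uniformly on $\Omega$. Furthermore,
\[
\partial_t(u_1-\theta)+\Big(\frac s\theta+au_1\Big)(u_1-\theta)=\av{u_1}-s-au_1\sum_{i=2}^ku_i .
\]
The right-hand side tends to zero uniformly, and $\min_\Omega s/\theta>0$. Thus $u_1\to\theta$ uniformly.

Finally, the linearization at $(\theta,0,\dots,0)$ is a bounded block triangular operator on $C(\Omega)^k$. Its diagonal blocks are $L+h-a\theta$ and $d_iL+h$ for $i\ge2$, and they generate positive semigroups. These semigroups decay exponentially, by the identity $(L+h-a\theta)\theta=-a\theta^2$, Lemma \ref{inv} and comparison. Exponential stability follows from the principle of linearized stability.
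\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
(i) The function $\lambda\mapsto1/(1-\lambda m)_+$ is convex, so
\[
\mathcal R(d_i)\le\lambda_i\mathcal R(1)+(1-\lambda_i)\sigma\le1 .
\]
Lemma \ref{scalar} and comparison give $u_i\to0$ uniformly for every $i$.

(ii) We verify \eqref{B}. Under $\mathbf{(A_1)}$ take $b=a$, for which $\av{b\theta}\av{1/b}\le s\max a/\min a<4s$. Under $\mathbf{(A_3)}$ take $b=\min_\Omega a$, for which $\av{b\theta}\av{1/b}=\sigma s$.

It remains to treat $\mathbf{(A_2)}$ when $S=\{m>2\}$ is nonempty. We first claim that
\begin{equation}\label{ord}
\theta(x)\le\theta(y)\quad\Longrightarrow\quad m(x)\le m(y)\ \text{ and }\ a(x)\ge a(y).
\end{equation}
If the conclusion failed, $\mathbf{(A_2)}$ would give $m(x)\ge m(y)$ and $a(x)\le a(y)$, with at least one inequality strict. When $\theta(x)\le\theta(y)$, this contradicts the identity $m-1=a\theta-s/\theta$.

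Put $\beta=\min\{a,m/\theta\}$ on $S$, and define
\[
b(x)=\sup\{\beta(\xi):\ \xi\in S,\ \theta(\xi)\ge\theta(x)\}.
\]
By \eqref{ord}, a maximum point of $\theta$ lies in $S$. So $b$ is well defined and $\inf b>0$. It is a nonincreasing function of $\theta(x)$, and hence Borel. Clearly $b\ge\beta$ on $S$, and \eqref{ord} gives $b\le a$.

Let $\theta(x)\le\theta(y)$. We show that
\begin{equation}\label{two}
b(x)\theta(x)\le2b(y)\theta(y).
\end{equation}
Take $\xi\in S$ with $\theta(\xi)\ge\theta(x)$. If $\theta(\xi)\ge\theta(y)$, then $\beta(\xi)\theta(x)\le b(y)\theta(y)$. Otherwise $m(y)\ge m(\xi)>2$ by \eqref{ord}, so $y\in S$. Since $a\theta=m-h>m-1$, we then have
\[
\beta(\xi)\theta(x)\le m(\xi)\le m(y)\le2[m(y)-1]\le2\beta(y)\theta(y)\le2b(y)\theta(y).
\]
Taking the supremum over $\xi$ proves \eqref{two}. Together with $b(y)\le b(x)$, it gives
\[
\frac{b(x)\theta(x)}{b(y)}+\frac{b(y)\theta(y)}{b(x)}\le3\theta(y)\le3[\theta(x)+\theta(y)].
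\]
The two outer expressions are symmetric in $x$ and $y$, so the inequality between them holds on all of $\Omega\times\Omega$. Integrating it, we get $\av{b\theta}\av{1/b}\le3s$. Thus \eqref{B} holds, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{conj}}]
We have $1/(1-r)_+\ge1+r$, with equality only at $r=0$. Since $m\not\equiv0$, it follows that $\mathcal R(d)>1+\av m/d\ge1$ for every $d>0$. Species which are absent initially remain absent. Discard those which are slower than the slowest species present, and apply Theorem \ref{main}(ii) with $\mathbf{(A_1)}$. If only one species remains, first adjoin a faster one with zero initial density.
\end{proof}

We close this section with two familiar special cases.

\begin{example}
On the complete graph with $n\ge2$ patches, consider
\[
\frac{\rd u_{i,x}}{\rd t}=d_i\sum_{y=1}^n(u_{i,y}-u_{i,x})+ru_{i,x}\Big(1-\frac1{K_x}\sum_{j=1}^ku_{j,x}\Big),
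\]
where $r>0$ and the carrying capacities $K_x>0$ are not all equal. This is \eqref{model} with uniform $\mu$, $\sigma=1$, rates $nd_i$, $m\equiv r$ and $a=r/K$. Condition $\mathbf{(A_2)}$ holds and $\mathcal R>1$ for every rate. Hence the slowest species wins for all $n$, $k$ and $K_x$.
\end{example}

\begin{example}
Let $\Omega$ be the closure of a bounded domain, and consider
\[
\partial_tu_i=d_i\Big(\frac\sigma{|\Omega|}\int_\Omega u_i(y,t)\,\rd y-u_i\Big)+u_i\Big(m(x)-\sum_{j=1}^ku_j\Big)
\]
with any nonconstant continuous $m$ and any $\sigma\in(0,1]$. If the slowest species can survive alone, it excludes all the others. If it cannot, every species dies out.
\end{example}

\section{$k$ species diffusive model with a lethal boundary}

Under the hypotheses of Theorem \ref{thdir}, the resident has a positive growth rate at every interior point. The single weight $\theta$ then serves for all species, and no term like $F_2$ is needed.

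\begin{proof}[Proof of Theorem {\rm\ref{thdir}}]
The function $h=m-\theta$ satisfies
\[
-d_1\Delta h+\theta h=-d_1\Delta m\ge0\ \text{ in }D,\qquad h\ge0\ \text{ on }\partial D .
\]
It is not identically zero, since otherwise $\theta$ would be harmonic with zero boundary values. By the strong maximum principle, $h>0$ in $D$.

By comparison and parabolic Schauder estimates, $u_i(\cdot,t)$ is bounded in $C^{2+\alpha}(\overline D)$ and $\partial_tu_i(\cdot,t)$ is bounded in $C(\overline D)$, uniformly for $t\ge1$. By Hopf's lemma, $u_1/\theta$ lies between positive constants on each compact time interval in $(0,\infty)$. We may therefore differentiate
\[
F(t)=\int_D\theta\Big(u_1-\theta-\theta\ln\frac{u_1}\theta+\sum_{i=2}^ku_i\Big)\rd x\ge0 .
\]
Put $z=\theta-\sum_ju_j$. We have
\[
\theta(d_1\Delta u_1+hu_1)=d_1\,{\rm div}(\theta\nabla u_1-u_1\nabla\theta),\qquad
d_i\Delta\theta+h\theta=-\Big(\frac{d_i}{d_1}-1\Big)h\theta .
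\]
The vector field in the first identity vanishes on $\partial D$, and $1-\theta/u_1$ is bounded. Integration by parts thus produces no boundary terms, and gives
\[
F'(t)=-d_1\int_D\theta^2\Big|\nabla\ln\frac{u_1}\theta\Big|^2\rd x-\psi(t),
\]
where
\[
\psi(t)=\int_D\theta\Big[z^2+h\sum_{i=2}^k\Big(\frac{d_i}{d_1}-1\Big)u_i\Big]\rd x\ge0 .
\]
The function $\psi$ is Lipschitz on $[1,\infty)$, so $\psi(t)\to0$ by Lemma \ref{barb}. The orbit for $t\ge1$ is precompact in $C^2(\overline D)^k$. Since $\theta$ and $h$ are positive in $D$, each of its limit points as $t\to\infty$ has $z=0$ and $u_i=0$ for $i\ge2$. Hence the solution converges to $(\theta,0,\dots,0)$.
\end{proof}

\end{document}
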